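\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator\CA{CA}
\DeclareMathOperator\CAN{CAN}
\DeclareMathOperator\UCAN{UCAN}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rank{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the Size of Strength-$2$ Covering Arrays\\ with Few Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A strength-$2$ covering array with $k$ columns over $v$ symbols has
$N\ge v^2$ rows, and the inequality is strict when $k\ge v+2$.
Kokkala et al.\ bounded $N-v^2$ from below for \emph{uniform} arrays, in
which the symbols of each column have nearly equal frequencies. In this
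paper lower bounds are proved with no assumption on the frequencies.
Every covering array with $k\ge 2v$ columns has
$N\ge v^2+(1-o(1))v^{3/2}\sqrt{1-v/k}$. When $k/v\to\infty$, the second
term exceeds that of the uniform bound by a factor of $\sqrt2$. The
exponent $3/2$ is best possible: if $v$ is the square of a prime power
and $k=O(v)$, we construct covering arrays with $v^2+O(v^{3/2}\log v)$
rows. For $v+2$ columns we prove that $N\ge v^2+cv^{3/4}$ for an absolute
constant $c>0$. Stevens' conjectured bound $v^2+v-1$ remains open.
\end{abstract}

\section{Introduction}\label{intro}

An $N\times k$ array with $v$ symbols in each column is a \emph{covering
array} of strength $2$, written $\CA(N;k,v)$, if any two columns contain
each of the $v^2$ possible pairs of symbols in some row. It is
\emph{uniform} if the frequencies of the symbols in a column differ by at
most one. Given $k,v\ge2$, we write $\CAN(k,v)$ for the least number of
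rows in a covering array, and $\UCAN(k,v)$ for the least number in a
uniform one. General background can be found in the survey~\cite{col0}.

Clearly $\CAN(k,v)\ge v^2$. Equality requires an orthogonal array, and
hence $k\le v+1$. This paper concerns the size of $\CAN(k,v)-v^2$ beyond
that point. For arbitrary arrays, the best published bound that we know is
due to Stevens, Moura, and Mendelsohn~\cite{smm}: $\CAN(k,v)\ge v^2+3$ for
$v\ge4$ and $k\ge v+2$. Their bounds of order $v\log k$ exceed $v^2$ only
when $k$ is exponential in $v$. Stevens~\cite{ste} expected much more.

\begin{conjecture}\label{conj:stevens}
For all $v\ge2$, $\CAN(v+2,v)\ge v^2+v-1$.
\end{conjecture}

Kokkala, Meagher, Naserasr, Nurmela, \"Osterg{\aa}rd, and
Stevens~\cite[Theorem~1]{kok} obtained a strong bound for uniform arrays
by counting pairs of rows that agree in some column. It gives
$\UCAN(v+2,v)\ge v^2+v-1$. For $k\sim\alpha v$, with $\alpha>1$ fixed, it
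gives
\begin{equation}\label{eq:old}
\UCAN(k,v)\ge v^2+\left(\frac{\sqrt{2(\alpha-1)}}{\alpha}-o(1)\right)v^{3/2}.
\end{equation}
The coefficient attains its maximum, $1/\sqrt2$, at $\alpha=2$, and further
columns bring no gain. These bounds would hold for all covering arrays if
$\CAN(k,v)=\UCAN(k,v)$, as conjectured by Meagher and Stevens~\cite{mea},
but that conjecture is open.

We dispense with uniformity. For $k\ge2v$ we show that, as $v\to\infty$,
\[
\CAN(k,v)\ge v^2+(1-o(1))\,v^{3/2}\sqrt{1-v/k}.
\]
This matches \eqref{eq:old} at $\alpha=2$, and for $\alpha>2$ it is an
improvement even for uniform arrays. For every fixed $\alpha>1$ we obtain
a second term of order $v^{3/2}$, and a construction shows that this is
correct up to a factor $\log v$ for infinitely many $v$. At the other end
of the range we prove
\[
\CAN(v+2,v)\ge v^2+cv^{3/4}.
\]

The lower bounds are proved in Section~\ref{mathSec} and the construction
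is given in Section~\ref{constrSec}. Section~\ref{resultsSec} tabulates the
results and describes what remains open.

\section{Bounds for small covering arrays}\label{mathSec}

Throughout this section we consider a $\CA(N;k,v)$ and put $s=N-v^2$. Each
column partitions the set of rows into $v$ \emph{parts}, one for each
symbol, and parts from different columns always meet. So a part $B$ has
size $v+e_B$ with $e_B\ge0$. We call $e_B$ the \emph{surplus} of $B$, and
say that $B$ is \emph{tight} if $e_B=0$. The surpluses in each column add
up to $s$.

Let $E$ be the symmetric matrix, indexed by the $kv$ parts, given by
\[
E_{BB'}=\begin{cases}
e_B&\text{if $B=B'$,}\\
|B\cap B'|-1&\text{if $B$ and $B'$ are in different columns,}\\
0&\text{otherwise.}
\end{cases}
\]
Its entries are nonnegative integers. For each part $B$ and each column,
\begin{equation}\label{eq:rowsum}
\sum_{B'\text{ in the column}}E_{BB'}=e_B .
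\end{equation}
In particular $E_{BB'}\le\min\{e_B,e_{B'}\}$. If $A$ is the $N\times kv$
incidence matrix of rows and parts, then
\begin{equation}\label{eq:gram}
A^TA=vI+E+J-K.
\end{equation}
Here $J$ is the all-ones matrix, and $K_{BB'}$ is $1$ if $B$ and $B'$ are
in the same column and $0$ otherwise. Note that $K$ is positive
semidefinite.

\subsection{A lower bound for arbitrary covering arrays}

Rank arguments of the following kind go back to Bose~\cite{bose}, and were
applied to covering designs by Horsley~\cite{hor}. We use a rank inequality
of Fan and Hoffman~\cite{fan}, whose short proof is included. Its advantage
here is that no single part can contribute too much, however large its
surplus.

\begin{theorem}\label{thm:rank}
In every $\CA(N;k,v)$,
\[
\sum_B\frac{(v+e_B)^2}{(v+e_B)^2+(k-1)e_B^2}\le N+k,
\]
where the sum is over all $kv$ parts.
\end{theorem}

\begin{proof}
Let $R=vI+E$. Suppose that $Ax=0$ and that the entries of $x$ add up to
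zero over the parts of each column. Then $Jx=Kx=0$, so $Rx=0$ by
\eqref{eq:gram}. These are $N+k$ linear conditions on $x$, and therefore
$\rank R\le N+k$.

Let $P$ be the orthogonal projection onto the column space of $R$, and let
$\delta_B$ be the unit vector of the part $B$. Since
$R_{BB}=\langle P\delta_B,R\delta_B\rangle$, the Cauchy--Schwarz inequality
gives $R_{BB}^2\le P_{BB}\|R\delta_B\|^2$. Now $R_{BB}=v+e_B$, and by
\eqref{eq:rowsum},
\[
\|R\delta_B\|^2\le (v+e_B)^2+(k-1)e_B^2 .
\]
So the term belonging to $B$ is at most $P_{BB}$, and
$\sum_BP_{BB}=\rank R$.
\end{proof}

The surpluses can be eliminated by convexity.

\begin{corollary}\label{cor:explicit}
Suppose that a $\CA(N;k,v)$ exists, and let $\rho=1-(N+k)/(kv)$. Then
\begin{equation}\label{eq:linear}
\frac{(N-v^2)\sqrt{k-1}}{N}\ge2\rho .
\end{equation}
If $\rho\ge1/2$, then moreover
\begin{equation}\label{eq:root}
\frac{(N-v^2)\sqrt{k-1}}{N}\ge\sqrt{\frac{\rho}{1-\rho}} .
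\end{equation}
\end{corollary}

\begin{proof}
Let $g(u)=u^2/(1+u^2)$ and $u_B=\sqrt{k-1}\,e_B/(v+e_B)$.
Theorem~\ref{thm:rank} says that the mean of $g(u_B)$ is at least $\rho$.
The mean surplus is $s/v$ and $e/(v+e)$ is concave in $e$, so the mean of
$u_B$ is at most $\bar u=s\sqrt{k-1}/N$.

Put $h(u)=u/2$ for $0\le u\le1$ and $h(u)=g(u)$ for $u\ge1$. Then $h$ is
increasing and concave, and $g(u)\le h(u)\le u/2$ for all $u\ge0$. Jensen's
inequality gives $h(\bar u)\ge\rho$, which implies \eqref{eq:linear}. If
$\rho\ge1/2$, then $\bar u\ge1$ and so $g(\bar u)\ge\rho$. This is
\eqref{eq:root}.
\end{proof}

\begin{corollary}\label{cor:asym}
The following bounds hold as $v\to\infty$, uniformly in $k$.
\begin{enumerate}
\item If $k\ge v+2$, then
$\CAN(k,v)\ge v^2+(2-o(1))\,(k-v-1)\,v^2/k^{3/2}$.
\item If $k\ge2v$, then
$\CAN(k,v)\ge v^2+(1-o(1))\,v^{3/2}\sqrt{1-v/k}$.
\end{enumerate}
\end{corollary}

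\begin{proof}
Let $j=k-v-1$, so that $kv\rho=j(v-1)-1-s$. From \eqref{eq:linear} we get
$s\sqrt k\ge2\rho v^2$, that is,
\[
s\,(k^{3/2}+2v)\ge2v\,\bigl(j(v-1)-1\bigr).
\]
This gives the first bound.

For the second we may assume that $s\le v^{3/2}$. We may also delete
columns until $k\le v^{3/2}$, since this changes $1-v/k$ by a factor
$1-o(1)$. Then $N+k=(1+o(1))v^2$, so $1-\rho=(1+o(1))v/k$ and
$\rho=(1-o(1))(1-v/k)$. If $\rho\ge1/2$, then \eqref{eq:root} gives
\[
s^2\ge\frac{v^4}{k}\cdot\frac{\rho}{1-\rho}=(1-o(1))\,v^3(1-v/k).
\]
If $\rho<1/2$, then $k=(2+o(1))v$, and the two bounds agree.
\end{proof}

\subsection{Covering arrays with $v+2$ columns}

For $k=v+2$, Corollary~\ref{cor:asym} gives only $s\ge(2-o(1))\sqrt v$. A
closer study of pairs of rows gives more.

\begin{theorem}\label{thm:v+2}
There is an absolute constant $c>0$ such that, for all $v\ge2$,
\[
\CAN(v+2,v)\ge v^2+cv^{3/4}.
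\]
\end{theorem}

For the rest of this section $k=v+2$. For distinct rows $p$ and $r$, let
$\lambda(p,r)$ be the number of columns in which they agree. Let $e(p)$ be
the total surplus of the $k$ parts that contain $p$. Sums over $B\ne B'$
are over ordered pairs. We begin with a version, for a single row, of the
count used in~\cite{kok,ste}.

\begin{lemma}\label{lem:row}
For every row $p$,
\[
\sum_{B\ne B',\ p\in B\cap B'}E_{BB'}\ge2(v-1-s).
\]
\end{lemma}

\begin{proof}
The left side equals $\sum_{r\ne p}\lambda(p,r)(\lambda(p,r)-1)$. Every
integer $\lambda$ satisfies $\lambda(\lambda-1)\ge2(\lambda-1)$, and
\[
\sum_{r\ne p}(\lambda(p,r)-1)\ge(v+2)(v-1)-(N-1)=v-1-s.\qedhere
\]
\end{proof}

Lemma~\ref{lem:row} forces many pairs of rows to agree more than once. We
will show that, when $s$ is small, typical rows rarely do so. The model is
Bruck's theorem~\cite{bruck} that two transversals of a net of small
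deficiency share at most one point. The parts of small surplus play the
role of the lines of the net. They need not be tight, and most of the work
lies in controlling the resulting error.

Suppose from now on that
\[
s\le\sigma:=\eps v^{3/4},
\]
where $\eps>0$ is a sufficiently small absolute constant. All implied
constants in this section are absolute and do not depend on $\eps$.
Lemma~\ref{lem:row} rules out $s=0$, so $\sigma\ge1$ and $v\ge1/\eps$. In
particular $k=O(v)$ and $N=O(v^2)$.

Call a part \emph{light} if its surplus is at most $v^{1/4}$, and
\emph{heavy} otherwise. Let $F$ and $K'$ be the principal submatrices of
$E$ and $K$ on the light parts. For a row $p$, let $a_p$ be the $0$-$1$
vector that records which light parts contain $p$. By \eqref{eq:gram},
\begin{equation}\label{eq:G}
G:=\sum_pa_pa_p^T=vI+F+J-K'.
\end{equation}
Since $\sum_{B\text{ light}}e_B^2\le v^{1/4}ks=O(\eps v^2)$, it follows
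from \eqref{eq:rowsum} that
\begin{equation}\label{eq:F}
\tr F^2=O(\eps v^3),\qquad\|F\one\|^2=O(\eps v^4),
\end{equation}
where $\one$ is the all-ones vector.

Use the spectral decomposition of $F$ to write $F=F_1+F_2$, where $F_2$
collects the eigenvalues greater than $v$ and $F_1$ the others. Put
\[
H=F_2+F_1^2/v .
\]
Both summands are positive semidefinite.

\begin{lemma}\label{lem:good}
There is an absolute constant $C$ such that at least $N/2$ rows $p$ satisfy
\begin{equation}\label{eq:good}
e(p)\le C\sigma,\qquad a_p^TFa_p\le C\eps v,\qquad a_p^THa_p\le C\eps v .
\end{equation}
\end{lemma}

\begin{proof}
The three quantities are nonnegative, so by Markov's inequality it is
enough to bound their sums. First,
\[
\sum_pe(p)=\sum_Be_B(v+e_B)\le ks(v+s)=O(\sigma v^2).
\]
Next,
\[
\sum_pa_p^TFa_p=\sum_{B,B'\text{ light}}F_{BB'}|B\cap B'|
\le vks+\tr F^2+k^2s=O(\eps v^3).
\]
Finally, an eigenvalue $\theta$ of $F$ corresponds to the eigenvalue
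$\theta'$ of $H$, where $\theta'=\theta$ if $\theta>v$ and
$\theta'=\theta^2/v$ otherwise. In both cases
$\theta'(v+\theta)\le2\theta^2$ and $\theta'\le\theta^2/v$. Also
$\tr(HK')\ge0$, because $H$ and $K'$ are positive semidefinite. By
\eqref{eq:G} and \eqref{eq:F},
\begin{align*}
\sum_pa_p^THa_p=\tr(HG)&\le\tr(H(vI+F))+\one^TH\one\\
&\le2\tr F^2+\|F\one\|^2/v=O(\eps v^3).\qedhere
\end{align*}
\end{proof}

Call a row \emph{good} if it satisfies \eqref{eq:good}. Let $n(p)$ be the
number of heavy parts containing $p$. For a good row,
\begin{equation}\label{eq:n}
n(p)\le e(p)/v^{1/4}=O(\eps\sqrt v).
\end{equation}

\begin{lemma}\label{lem:pair}
If $p$ and $r$ are distinct good rows with $\lambda=\lambda(p,r)\ge2$, then
\[
a_p^TF_1a_r\ge(\lambda-1)v/2 .
\]
\end{lemma}

\begin{proof}
Let $\ell=a_p^Ta_r$ be the number of light parts containing both rows, and
put $k_p=k-n(p)$ and $k_r=k-n(r)$. For a row $u$, let $\beta_u=a_p^Ta_u$
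and $\gamma_u=a_r^Ta_u$. We bound
\[
T=\sum_u(\beta_u-1)(\gamma_u-1)
\]
from both sides.

By \eqref{eq:G},
\[
\sum_u\beta_u\gamma_u=a_p^TGa_r=v\ell+a_p^TFa_r+k_pk_r-a_p^TK'a_r .
\]
The term $a_p^TK'a_r$ counts the columns in which both rows lie in light
parts, so it is at least $k-n(p)-n(r)$. Moreover $\sum_u\beta_u\ge vk_p$
and $\sum_u\gamma_u\ge vk_r$. Hence
\[
T\le v(\ell-1)+a_p^TFa_r+(2-n(p))(2-n(r))+n(p)+n(r)+s-2,
\]
and \eqref{eq:n} gives
\begin{equation}\label{eq:Tup}
T\le v(\ell-1)+a_p^TFa_r+O(\eps v).
\end{equation}

In the other direction, the rows $u=p$ and $u=r$ together contribute
\[
(\ell-1)(k_p+k_r-2)=2v(\ell-1)+O(\lambda\eps v).
\]
Any other row contributes $1$ if $\beta_u=\gamma_u=0$, and at least
$-\binom{\beta_u}2-\binom{\gamma_u}2$ in every case. Here
\[
\sum_{u\ne p}\binom{\beta_u}2\le\tfrac12a_p^TFa_p=O(\eps v),
\]
and the same holds for $\gamma_u$ with $r$ in place of $p$.

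It remains to count rows with $\beta_u=\gamma_u=0$. Let $B$ be one of the
$\lambda-\ell$ heavy parts that contain both $p$ and $r$. Another part $B'$
containing $p$ meets $B$ in $E_{BB'}\le e_{B'}$ rows besides $p$, and
similarly for $r$. So at least $v-2-e(p)-e(r)$ rows of
$B\setminus\{p,r\}$ lie in no other part containing $p$ or $r$. These rows
have $\beta_u=\gamma_u=0$, and different parts $B$ supply different rows.
Altogether,
\begin{equation}\label{eq:Tlow}
T\ge2v(\ell-1)+(\lambda-\ell)v-O(\lambda\eps v).
\end{equation}

Comparing \eqref{eq:Tup} and \eqref{eq:Tlow}, we get
$a_p^TFa_r\ge(\lambda-1)v-O(\lambda\eps v)$. Since $F_2$ and $H-F_2$ are
positive semidefinite,
\[
|a_p^TF_2a_r|\le\bigl(a_p^THa_p\cdot a_r^THa_r\bigr)^{1/2}\le C\eps v .
\]
As $\lambda\le2(\lambda-1)$, the lemma follows when $\eps$ is small enough.
\end{proof}

Define a symmetric matrix $D$ on the good rows by $D_{pp}=0$ and
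$D_{pr}=\max\{\lambda(p,r)-1,0\}$ for $p\ne r$.

\begin{lemma}\label{lem:sparse}
Every good row $r$ satisfies $\sum_pD_{pr}^2=O(\eps\sigma)$.
\end{lemma}

\begin{proof}
Choose $r$ to maximize the sum, and let $\chi$ be the maximum. The entries
of $D$ are nonnegative integers, so every row sum of $D$ is at most $\chi$.
Put $x_p=D_{pr}$ and $z=\sum_px_pa_p$, where $p$ runs over the good rows.
By Lemma~\ref{lem:pair},
\[
z^TF_1a_r\ge\frac v2\sum_px_p^2=\frac{v\chi}2 .
\]
The vector $F_1a_r$ lies in the column space of $F$, so it vanishes at
every tight part. We may therefore replace $z$ in this inequality by the
vector $z'$ obtained by setting its entries at tight parts to zero.

A row $p$ lies in at most $e(p)$ parts that are not tight. Two distinct
good rows $p$ and $p'$ lie together in at most $1+D_{pp'}$ parts. Thus
\[
\|z'\|^2\le\sum_px_p^2\,e(p)+\Bigl(\sum_px_p\Bigr)^2+x^TDx
\le C\sigma\chi+2\chi^2 .
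\]
In the last step we used $x_px_{p'}\le(x_p^2+x_{p'}^2)/2$ and the bound on
the row sums of $D$. Also $\|F_1a_r\|^2\le v\,a_r^THa_r\le C\eps v^2$. The
Cauchy--Schwarz inequality now gives
\[
\chi^2/4\le C\eps\,(C\sigma\chi+2\chi^2).
\]
If $C\eps\le1/16$, this implies $\chi\le8C^2\eps\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:v+2}]
We derive a contradiction from the assumption $s\le\eps v^{3/4}$. Let
$g_{BB'}$ be the number of good rows in $B\cap B'$. Summing
Lemma~\ref{lem:row} over the good rows gives
\begin{equation}\label{eq:mass}
\sum_{B\ne B'}E_{BB'}\,g_{BB'}\ge N(v-1-s)\ge v^3/2 .
\end{equation}

Consider first the pairs with $E_{BB'}>\sqrt v$. Both parts then have
surplus greater than $\sqrt v$, and a row $p$ lies in at most
$e(p)/\sqrt v$ such parts. Since $E_{BB'}\le e_B$, each good row accounts
for at most $e(p)^2/\sqrt v=O(\eps^2v)$. So these pairs contribute
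$O(\eps^2v^3)$ to \eqref{eq:mass}.

For the remaining pairs we use the inequality $g\le1+\sqrt{g(g-1)}$, valid
for all integers $g\ge0$. By \eqref{eq:rowsum},
\[
\sum_{B\ne B'}E_{BB'}\le k^2s=O(\eps v^{11/4}),\qquad
\sum_{B\ne B',\ E_{BB'}\le\sqrt v}E_{BB'}^2=O(\eps v^{13/4}).
\]
Double counting and Lemma~\ref{lem:sparse} give
\begin{align*}
\sum_{B\ne B'}g_{BB'}(g_{BB'}-1)
&=\sum_{p\ne r\text{ good}}\lambda(p,r)(\lambda(p,r)-1)\\
&\le2\sum_{p,r}D_{pr}^2=O(\eps^2v^{11/4}).
\end{align*}
By the Cauchy--Schwarz inequality, the remaining pairs contribute at most
\[
O(\eps v^{11/4})+O\Bigl(\sqrt{\eps v^{13/4}\cdot\eps^2v^{11/4}}\Bigr)
=O(\eps v^3).
\]
The left side of \eqref{eq:mass} is therefore $O(\eps v^3)$, which is
impossible when $\eps$ is small enough.
\end{proof}

\section{Constructing covering arrays}\label{constrSec}

In this section we show that the exponent $3/2$ in
Corollary~\ref{cor:asym} cannot be increased when $k=O(v)$. The usual
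product of two orthogonal arrays~\cite{prod} has about $2v^2$ rows, which
is too many for this purpose. We start instead from the familiar idea of
inflating each point of a design to an orthogonal array, and then cover
the missing pairs with a small number of extra rows. Implied constants in
this section may depend on the parameter $M\ge1$.

The columns will be indexed using the following point sets.

\begin{lemma}\label{lem:tangent}
Let $\eta=e^{-4M}/2$. For every sufficiently large prime power $q$ there is
a set $S\subseteq\F_q^2$ with $|S|\ge2Mq$ such that each point of $S$ is on
at least $\eta q$ lines containing no other point of $S$.
\end{lemma}

\begin{proof}
Select each point independently with probability $\pi=4M/q$. For a point
$a$, count the lines through $a$ on which no point other than $a$ is
selected. This number is binomial with parameters $q+1$ and
$(1-\pi)^{q-1}=2\eta+o(1)$, and it is independent of whether $a$ is
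selected. For large $q$ it is at least $\eta q$ with probability at least
$1/2$. Let $S$ consist of the selected points for which this happens. The
expected size of $S$ is at least $q^2\pi/2=2Mq$.
\end{proof}

\begin{theorem}\label{thm:constr}
Fix $M\ge1$. Let $v=qq'$, where $q$ and $q'$ are prime powers with
$q\le q'\le2q$. If $k\le Mv$, then
\[
\UCAN(k,v)\le v^2+O(v^{3/2}\log v).
\]
\end{theorem}

\begin{proof}
We may assume that $q$ is large. Take $S$ from Lemma~\ref{lem:tangent}. For
$a\in S$, let $\Delta_a$ be the set of directions $d$ in $\F_q^2$ such that
$(a-a')\cdot d\ne0$ for all $a'\in S\setminus\{a\}$. A line that meets $S$
only in $a$ is orthogonal to one such direction, and different lines give
different directions. So $|\Delta_a|\ge\eta q$. Put
$\mu=\lceil2/\eta\rceil$. For each $a\in S$, choose $q'$ pairs
$(d,i)\in\Delta_a\times\{1,\dots,\mu\}$ and label them bijectively by the
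elements of $\F_{q'}$.

As columns we take $k$ distinct affine functions $f(x)=a\cdot x+b$ on
$\F_q^2$, with $a\in S$ and $b\in\F_q$. There are at least $2Mq^2\ge k$ of
these. The symbols of the column $f$ are the pairs $(L,i)$, where $L$ is a
line of $\F_q^2$ whose direction $d$ is such that $(d,i)$ was chosen for
$a$. So each column has $qq'=v$ symbols. The definition of $\Delta_a$
ensures the following property.
\begin{itemize}
\item[$(*)$] If $(L,i)$ is a symbol of the column $f$, and $f'\ne f$ is
another column, then $f-f'$ does not vanish identically on $L$.
\end{itemize}
Indeed, $f-f'$ is either a nonzero constant or is nonconstant on $L$.

There are three types of rows. Some entries are left blank for the moment.

\emph{Type 1.} Fix an injection $\iota\colon\F_q\to\F_{q'}$. There is one
row for each $x\in\F_q^2$ and $y,z\in\F_{q'}$. To find its entry in column
$f$, take the pair $(d,i)$ with label $y+\iota(f(x))z$. The entry is
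$(L,i)$, where $L$ is the line through $x$ with direction $d$. There are
$v^2$ rows of this type, and in each column every symbol occurs in $v$ of
them.

\emph{Type 2.} Choose a prime $Q=O(q)$ with $Q\ge\mu q$ and $Q^2\ge k$. We
obtain a $\CA(2Q^2;k,Q)$ by indexing the columns by distinct pairs
$(c_1,c_2)\in\F_Q^2$ and the rows by $(j,y,z)\in\{1,2\}\times\F_Q^2$, with
entries $y+c_jz$. Take one copy of this array for each direction $d$. A
column has at most $\mu q$ symbols whose line has direction $d$. Identify
them with distinct elements of $\F_Q$, and make the other entries of that
column blank.

\emph{Type 3.} Take a $\CA(n;k,\mu)$ on the symbols $1,\dots,\mu$ with
$n=O(\log q)$. A random array shows that one exists as soon as
$k^2\mu^2(1-\mu^{-2})^n<1$. Take one copy for each of the $q^3$ affine
functions $\varphi$ on $\F_q^2$. In column $f$, replace the entry $i$ by
$(L,i)$ if the zero set of $\varphi-f$ is a line $L$ and $(L,i)$ is a
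symbol of that column. Otherwise make the entry blank.

Now let $(L,i)$ and $(L',i')$ be symbols of distinct columns $f$ and $f'$.
If $L$ and $L'$ have the same direction, the pair occurs in a row of
Type~2. Otherwise the lines meet in a single point $x$. If
$f(x)\ne f'(x)$, then $y$ and $z$ can be chosen to give any prescribed
labels in the two columns, so the pair occurs in a row of Type~1.

Suppose then that $f(x)=f'(x)$. In this case there is an affine function
$\varphi$ that agrees with $f$ on $L$ and with $f'$ on $L'$. By $(*)$,
$\varphi$ is neither $f$ nor $f'$. So the zero sets of $\varphi-f$ and
$\varphi-f'$ are exactly $L$ and $L'$, and the pair occurs in a row of
Type~3.

All pairs are thus covered by
\[
v^2+2(q+1)Q^2+q^3n=v^2+O(q^3\log q)
\]
rows. Only $q$ affine functions agree with $f$ on a given line, so each
symbol occurs at most $v+2Q+qn$ times in its column. We can therefore
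choose an integer $m=v+O(q\log q)$, add blank rows until there are $vm$
rows, and fill in the blanks so that every symbol occurs exactly $m$ times
in its column.
\end{proof}

\begin{corollary}\label{cor:sharp}
Fix $\alpha>1$ and let $k=\lceil\alpha v\rceil$. There are constants
$c_\alpha,C_\alpha>0$ such that, for all large $v$ of the form in
Theorem~\ref{thm:constr},
\[
c_\alpha v^{3/2}\le\CAN(k,v)-v^2\le\UCAN(k,v)-v^2\le C_\alpha v^{3/2}\log v .
\]
\end{corollary}

\begin{proof}
Combine Corollary~\ref{cor:asym} and Theorem~\ref{thm:constr}.
\end{proof}

Other alphabet sizes can be reached with a small loss. We use a theorem of
Jia~\cite{jia}, which implies that for fixed $\eps>0$ the interval
$[n,n+n^{1/20+\eps}]$ contains a prime for all but $O(X/\log^2X)$ integers
$n\in(X,2X)$.

\begin{corollary}\label{cor:allv}
Fix $M\ge1$ and $\eps>0$. For all $v$ and all $k\le Mv$,
\[
\CAN(k,v)\le v^2+O_{M,\eps}(v^{61/40+\eps}).
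\]
\end{corollary}

\begin{proof}
We may assume that $\eps$ is small and $v$ is large. The number of primes
$q\in[0.8\sqrt v,\sqrt v]$ has order $\sqrt v/\log v$, and they give
distinct integers $n=\lceil v/q\rceil$ in $(0.9\sqrt v,1.8\sqrt v)$. For
one of them there is a prime $q'\in[n,n+n^{1/20+\eps}]$. Then
$q\le q'\le2q$ and $v\le qq'\le v+O(v^{21/40+\eps})$. Apply
Theorem~\ref{thm:constr} with $qq'$ symbols, and merge symbols until $v$
remain.
\end{proof}

\section{Discussion of results}\label{resultsSec}

Table~\ref{tab:res} collects the bounds. When $k$ is below $2v$, the bound
of~\cite{kok} remains the stronger one for uniform arrays.
Corollary~\ref{cor:explicit} also applies to small parameters. For example,
it gives $\CAN(20,10)\ge117$ and $\CAN(50,25)\ge705$.

\begin{table}[ht]
\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{cccc}\hline
 & \multicolumn{2}{c}{Lower bound} & Upper bound\\
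$k$ & uniform arrays \cite{kok} & all arrays & \\\hline
$v+2$ & $v-1$ & $cv^{3/4}$ & $2v$ (a)\\
$\alpha v$, $1<\alpha\le2$ & $\alpha^{-1}\sqrt{2(\alpha-1)}\,v^{3/2}$
 & $2(\alpha-1)\alpha^{-3/2}v^{3/2}$ & $O(v^{3/2}\log v)$ (b)\\
$\alpha v$, $\alpha\ge2$ & $v^{3/2}/\sqrt2$
 & $\sqrt{1-1/\alpha}\,v^{3/2}$ & $O(v^{3/2}\log v)$ (b)\\
$k/v\to\infty$ & $v^{3/2}/\sqrt2$ & $v^{3/2}$ & \\\hline
\end{tabular}
\end{center}
{\small Factors $1-o(1)$ are omitted. (a) By projection~\cite{proj}, when
$v+1$ is a prime power. (b) For fixed $\alpha$, with $v$ as in
Theorem~\ref{thm:constr}.}
\caption{Bounds on $N-v^2$ for the least $N$}\label{tab:res}
\end{table}

We have not proved Conjecture~\ref{conj:stevens}.
Corollary~\ref{cor:asym} shows that its bound $v^2+v-1$ holds with
$v+(\frac12+o(1))\sqrt v$ columns. With $v+2$ columns we reach the exponent
$3/4$ in place of $1$. This exponent is the limit of the present argument.
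If the threshold between light and heavy parts is $\tau$, then
Lemma~\ref{lem:good} needs $s\tau$ to be small compared with $v$, while
Lemma~\ref{lem:pair} needs $s/\tau$ to be small compared with $\sqrt v$.
The second condition corresponds to the square-root threshold in Bruck's
theorem.

The conjecture of Meagher and Stevens also remains open.
Corollary~\ref{cor:sharp} gives some support for it: for the parameters
covered there, requiring uniformity multiplies $N-v^2$ by at most
$O(\log v)$. The logarithm comes entirely from the rows of Type~3, and we
do not know whether it is necessary.

Finally, the lower bounds pass to higher strength. Write $\CAN(t,k,v)$ for
the least number of rows in a covering array of strength $t$. The standard
inequality $\CAN(t,k,v)\ge v\CAN(t-1,k-1,v)$ shows that
$\CAN(t,v+t,v)\ge v^t+cv^{t-5/4}$ for all $t\ge2$. It also shows that
$\CAN(t,k,v)\ge v^t+(1-o(1))v^{t-1/2}$ when $t$ is fixed and both $v$ and
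$k/v$ tend to infinity.

\begin{thebibliography}{XX}

\bibitem{bose} R. C. Bose, A note on Fisher's inequality for balanced
incomplete block designs, Ann. Math. Statist. {\bf 20} (1949), 619--620.

\bibitem{bruck} R. H. Bruck, Finite nets. II. Uniqueness and imbedding,
Pacific J. Math. {\bf 13} (1963), 421--457.

\bibitem{col0} C. J. Colbourn, Combinatorial aspects of covering arrays,
Le Matematiche (Catania) {\bf 59} (2004), 125--172.

\bibitem{proj} C. J. Colbourn, Strength two covering arrays: existence
tables and projection, Discrete Math. {\bf 308} (2008), 772--786.

\bibitem{prod} C. J. Colbourn, S. S. Martirosyan, G. L. Mullen, D. Shasha,
G. B. Sherwood, and J. L. Yucas, Products of mixed covering arrays of
strength two, J. Combin. Des. {\bf 14} (2006), 124--138.

\bibitem{fan} K. Fan and A. J. Hoffman, Lower bounds for the rank and
location of the eigenvalues of a matrix, Nat. Bur. Standards Appl. Math.
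Ser. {\bf 39} (1954), 117--130.

\bibitem{hor} D. Horsley, Generalising Fisher's inequality to coverings and
packings, Combinatorica {\bf 37} (2017), 673--696.

\bibitem{jia} C. Jia, Almost all short intervals containing prime numbers,
Acta Arith. {\bf 76} (1996), 21--84.

\bibitem{kok} J. I. Kokkala, K. Meagher, R. Naserasr, K. J. Nurmela,
P. R. J. \"Osterg{\aa}rd, and B. Stevens, On the structure of small
strength-$2$ covering arrays, J. Combin. Des. {\bf 28} (2020), 5--24;
arXiv:1901.03594.

\bibitem{mea} K. Meagher and B. Stevens, Covering arrays on graphs,
J. Combin. Theory Ser. B {\bf 95} (2005), 134--151.

\bibitem{ste} B. Stevens, Transversal Covers and Packings, Ph.D. Thesis,
University of Toronto, 1998.

\bibitem{smm} B. Stevens, L. Moura, and E. Mendelsohn, Lower bounds for
transversal covers, Des. Codes Cryptogr. {\bf 15} (1998), 279--299.

\end{thebibliography}
\end{document}
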